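\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal operators without damping]{Whitney discs and boundedness of maximal
operators associated to mixed homogeneous hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ikromov, Kempe and M\"uller on the sharp
$L^p$-range of the maximal operator associated to the graph of $c+f$ in $\R^3$, where
$f$ is mixed homogeneous and its Hessian determinant vanishes only to finite order.
The surface is cut into discs which all rescale to a single model, and the oscillatory
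integral of the model is estimated by one integration by parts. No damping, stationary
phase or local smoothing is used. When one of the weights equals $1$, the height in the
original statement has to be modified; we give a counterexample and prove the sharp
result in this case as well.
\end{abstract}

\maketitle

\section{Introduction}

The spherical maximal theorem of E.~M.~Stein \cite{St}, completed in the plane by
J.~Bourgain \cite{Bo}, leads to the question for which $p$ the operator
\begin{equation}\label{defM}
Mg(x)=\sup_{t>0}\Bigl|\int_S g(x-ty)\psi(y)\,d\sigma(y)\Bigr|
\end{equation}
is bounded on $L^p$. Here $S$ is a hypersurface with surface measure $d\sigma$, and
$\psi$ is a cut-off function. Surfaces of non-zero Gaussian curvature were treated by
A.~Greenleaf \cite{Gl}. C.~D.~Sogge and E.~M.~Stein \cite{SS} allowed the curvature
to vanish to finite order, and obtained bounds for large $p$ by damping the measure
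with a power of the curvature.

For mixed homogeneous surfaces in $\R^3$, I.~A.~Ikromov, M.~Kempe and D.~M\"uller
\cite{IKM05} found the sharp exponent when it is at least $2$, extending work of
A.~Iosevich and E.~Sawyer \cite{IS}. Their proof uses an analytic family of damped
measures and stationary phase expansions in several regimes.

Two approaches to more general surfaces have appeared since. The one in \cite{IKM10}
needs no damping. Its estimates for families of curves, however, rest on the local
smoothing theory of \cite{MSS}. The one of M.~Greenblatt combines damping with adapted
coordinates \cite{Gr13} or with resolution of singularities \cite{Gr17}. For surfaces
through the origin see E.~Zimmermann \cite{Zi} and S.~Buschenhenke, W.~Li, D.~M\"uller
and H.~Wang \cite{BLMW}; for identically vanishing curvature see \cite{LW}.

The purpose of this note is to prove the theorem of \cite{IKM05} using no results
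beyond Plancherel's theorem, the Hardy--Littlewood maximal theorem and the
Marcinkiewicz interpolation theorem.
\smallskip

We fix weights $\kappa_1,\kappa_2>0$ and write $|\kappa|=\kappa_1+\kappa_2$ and
$\delta_rx=(r^{\kappa_1}x_1,r^{\kappa_2}x_2)$. We call $F\in C^\infty(\R^2\setminus\{0\})$
{\it $\kappa$-homogeneous} of degree $\alpha$ if $F\circ\delta_r=r^\alpha F$ for all
$r>0$; then $\partial_jF$ has degree $\alpha-\kappa_j$. Let $\ord F(x)$ be the order of
vanishing of a scalar or matrix valued function $F$ at $x$, and put
\[
\ord F=\sup_{x\ne0}\ord F(x),\qquad \Hess F=\det D^2F.
\]
The {\it height} of a function $F$ of degree $1$ is
\[
h(F)=\max\{1/|\kappa|,\ \ord F\}.
\]

Throughout, $f$ is real valued and $\kappa$-homogeneous of degree $1$, extended
continuously by $f(0)=0$. The operator $M$ is given by \eqref{defM} with
\[
S=\{(x,c+f(x)):x\in\R^2\},\qquad c\in\R,
\]
and with a real, continuous, compactly supported $\psi$. Let $\mathcal L$ be the space
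of linear forms spanned by those coordinates $x_j$ for which $\kappa_j=1$, and set
\[
h=h(f),\qquad h_*=\sup_{\ell\in\mathcal L}h(f-\ell).
\]
Thus $h_*\ge h$, and {\it $h_*=h$ if neither weight equals $1$}. Since
$\ord(f-\ell)\le2+\ord(\Hess f)$, the supremum is finite and attained under the
hypothesis of the theorem.

\begin{thm}\label{main}
Suppose that $\ord(\Hess f)<\infty$.
\begin{itemize}
\item[(i)] $M$ is bounded on $L^p(\R^3)$ for $p>\max\{2,h_*\}$.
\item[(ii)] If $c=0$, then $M$ is bounded on $L^p(\R^3)$ for $p>2$.
\item[(iii)] If $h_*\ge2$ and $c\,\psi(0,0,c)\ne0$, then $M$ is unbounded on
$L^p(\R^3)$ for $p\le h_*$.
\end{itemize}
\end{thm}

{\bf Remarks.} a) Theorem 1.1 of \cite{IKM05}, which we quote from the arXiv version,
assumes in addition that $h\ge2$ and $\kappa\ne(1,1)$. It asserts boundedness for
$p>h$, and unboundedness for $p\le h$ if $c\,\psi(0,0,c)\ne0$. Theorem \ref{main}
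contains the second assertion always, and the first whenever $h_*=h$ or $c=0$.

In the remaining case, where $c\neq0$ and $h_*>h$, part (iii) shows that the first
assertion is false. This case requires a weight equal to $1$, and it does occur (see
the example in Section \ref{sharp}). The linear form which is subtracted from $f$ in
\cite[Section 2]{IKM05} can raise the order of vanishing.

b) The idea of the proof is as follows. Away from the origin, $\Hess f$ vanishes on
curves. Near such a curve we use discs whose radius $r$ is comparable to their distance
from the curve; there are $O(1/r)$ of each size. If $D^2f$ vanishes to order $n-2$ on
the curve, a linear map turns the part of $S$ over such a disc into a surface of unit
size, at distance $O(r^{-n})$ from the origin. One principal curvature of this surface
is of size $1$, and the other is at least a power of $r$. The distance costs a factor
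$r^{-n/p}$, and the small curvature costs only $r^{-\eps}$. The resulting series
$\sum r^{-1}r^2r^{-n/p-\eps}$ converges for $p>n$.

c) Several ingredients are borrowed. The decomposition at the origin, the use of Euler's
identity and Lemma \ref{factor} come from \cite{IKM05}. The $L^2$-argument in Proposition
\ref{model} is the usual one from \cite{SS}. Keeping track of the distance of a rescaled
piece from the origin is a device of \cite{Io,ISS,IKM10}. That the Hessian determinant can
supply an extra $\eps$ of decay at arbitrarily small cost underlies \cite{IKM05} and is
explicit in \cite{Gr12,Gr13}. Coverings by balls adapted to the second derivatives are used,
together with decoupling, by S.~Oh \cite{Oh}. The test functions for (iii) are of the kind
used in \cite{IS}. For large classes of analytic $f$, part (ii) is covered or improved by
\cite{Zi,BLMW}. Our contribution is the reduction of all cases to Proposition \ref{model}.
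\medskip

Section \ref{red} reduces (i) and (ii) to an estimate near a point $x^0\ne0$. Section
\ref{aux} contains the two consequences of homogeneity that we need, and the local
estimate is proved in Section \ref{osc}. Part (iii) is proved in Section \ref{sharp}.

\section{Reduction to a local estimate}\label{red}

For a finite positive measure $\mu$ on $\R^3$, let $\|\mu\|_p$ be the $L^p$-operator
norm of
\[
g\mapsto\sup_{t>0}\Bigl|\int g(\cdot-ty)\,d\mu(y)\Bigr|
\]
on continuous functions of compact support. By uniform approximation it may be computed
on $C_0^\infty$. This quantity is monotone and countably subadditive in $\mu$. It does
not change if $\mu$ is replaced by its image under an invertible linear map, because
such maps commute with the dilations $y\mapsto ty$.

For a bounded set $E\subset\R^2$ and $b\in\R$, let $\mu_{E,b}$ be the image of Lebesgue
measure on $E$ under $x\mapsto(x,b+f(x))$. From now on we assume $\ord(\Hess f)<\infty$.

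\begin{prop}\label{local}
Let $x^0\ne0$ and $n=2+\ord D^2f(x^0)$. There is a neighbourhood $U$ of $x^0$ such that
\[
\|\mu_{U,b}\|_p\le C_p(1+|b|)^{1/p}
\]
if $p>n$ and $b\in\R$, and also if $p>2$ and $b=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i), (ii)}]
Let $p$ be as in (i), or as in (ii) if $c=0$. By Lemma \ref{euler} below,
$n\le\max\{2,h_*\}$ at every point. Covering the compact set
$\Omega=\{\delta_rx:|x|=1,\ 1\le r\le2\}$ by finitely many of the neighbourhoods $U$, we
obtain
\[
\|\mu_{\Omega,2^kc}\|_p\lesssim(1+2^k|c|)^{1/p},\qquad k\in\Z.
\]
For a suitable $k_0$, the sets $\Omega_k=\delta_{2^{-k}}\Omega$, $k\ge k_0$, cover the
projection of $\supp\psi$ to $\R^2$, apart from the origin. On $\Omega_k$ we have
\[
\sqrt{1+|\nabla f|^2}\lesssim1+2^{k(\kappa_1-1)}+2^{k(\kappa_2-1)}.
\]
The linear map $(x,x_3)\mapsto(\delta_{2^k}x,2^kx_3)$ carries $\mu_{\Omega_k,c}$ to
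$2^{-k|\kappa|}\mu_{\Omega,2^kc}$. Hence
\[
\|M\|_{L^p\to L^p}\lesssim\sum_{k\ge k_0}
\bigl(2^{-k|\kappa|}+2^{-k(1+\kappa_2)}+2^{-k(1+\kappa_1)}\bigr)(1+2^k|c|)^{1/p}.
\]
This series converges if $c=0$, and also if $p>\max\{1,1/|\kappa|\}$.
\end{proof}

\section{Two lemmas on $\kappa$-homogeneous functions}\label{aux}

\begin{lemma}\label{euler}
For every $y\ne0$,
\begin{align}
|f(y)-y\cdot\nabla f(y)|&\le C|y|^2|D^2f(y)|,\label{intercept}\\
2+\ord D^2f(y)&\le\max\{2,h_*\}.\label{contact}
\end{align}
\end{lemma}

\begin{proof}
Let $K=\mathrm{diag}(\kappa_1,\kappa_2)$. Euler's identity and its gradient read
\[
f(y)=Ky\cdot\nabla f(y),\qquad (I-K)\nabla f(y)=D^2f(y)Ky.
\]
Together they give $y\cdot\nabla f(y)-f(y)=y\cdot D^2f(y)Ky$, which proves
\eqref{intercept}.

Inequality \eqref{contact} is trivial if $D^2f(y)\ne0$. If $D^2f(y)=0$, then
$(1-\kappa_j)\partial_jf(y)=0$ for $j=1,2$, so the form $\ell(x)=\nabla f(y)\cdot x$
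belongs to $\mathcal L$. By \eqref{intercept}, $f-\ell$ vanishes at $y$, and so does its
gradient. Therefore $2+\ord D^2f(y)=\ord(f-\ell)(y)\le h_*$.
\end{proof}

\begin{lemma}\label{factor}
Let $x^0\ne0$. There is a smooth function $z$ near $x^0$, with $z(x^0)=0$ and
$\nabla z(x^0)\ne0$, which has the following property. If $F$ is $\kappa$-homogeneous and
$0\le k\le\ord F(x^0)$ is an integer, then $F=z^kF_0$ near $x^0$ with $F_0$ smooth, and
$F_0(x^0)\ne0$ if $k=\ord F(x^0)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $x^0_1\ne0$. Put $s(x)=x_2|x_1|^{-\kappa_2/\kappa_1}$ and
$z=s-s(x^0)$. Then $(x_1,z)$ are coordinates near $x^0$. If $F$ has degree $\alpha$, then
\[
F(x)=|x_1|^{\alpha/\kappa_1}F\bigl(\operatorname{sgn}x_1^0,\ s(x^0)+z\bigr).
\]
Now apply Taylor's formula in the single variable $z$.
\end{proof}

\section{The oscillatory integral and the local estimate}\label{osc}

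Our model surface is the graph of a smooth real function $\phi$ on the disc
$Q=\{u\in\R^2:|u|\le2\}$ such that, on $Q$,
\begin{equation}\label{hyp}
\|\phi\|_{C^3}\le A,\qquad|\partial_v^2\phi|\ge1/A,\qquad|\Hess\phi|\ge\eta.
\end{equation}
Here $v$ is a fixed unit vector, $A\ge1$ and $0<\eta\le1$. In the next two statements
the implicit constants depend only on $A$ and on the exponents $\theta,p,\eps$.

\begin{lemma}\label{decay}
If $0<\theta<1$ and $a\in C^1(\R^2)$ is supported in $Q$, then for all $\xi\in\R^3$
\[
\Bigl|\int e^{-i\xi\cdot(u,\phi(u))}a(u)\,du\Bigr|
\lesssim\|a\|_{C^1}\,\eta^{-4\theta}(1+|\xi|)^{-(1+\theta)/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda=|\xi|\ge1$. Write $\xi=\lambda\omega$,
$\Phi(u)=\omega\cdot(u,\phi(u))$ and $W=1+\lambda|\nabla\Phi|^2$. Then
\[
e^{-i\lambda\Phi}=W^{-1}(1+i\nabla\Phi\cdot\nabla)e^{-i\lambda\Phi},\qquad
|\nabla\Phi\cdot\nabla W|\lesssim\lambda|\nabla\Phi|^2\le W.
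\]
One integration by parts therefore bounds the integral by a constant times
$\|a\|_{C^1}\int_QW^{-1}du$.

Let $E_s=\{u\in Q:|\nabla\Phi(u)|\le s\}$. We claim that
\begin{equation}\label{sub}
|E_s|\lesssim\min\{s,\ \eta^{-4}s^2\}\le\eta^{-4\theta}s^{1+\theta},\qquad s>0.
\end{equation}
This is trivial if $s\ge1/2$ or if $E_s$ is empty. Otherwise, since
$\nabla\Phi=(\omega_1,\omega_2)+\omega_3\nabla\phi$ and $|\omega|=1$, we have
$|\omega_3|\gtrsim1$. Consequently
\[
|\nabla\phi(u)-\nabla\phi(u')|\lesssim s\qquad\text{for }u,u'\in E_s.
\]
As $|\partial_v^2\phi|\ge1/A$, each line parallel to $v$ meets $E_s$ in a set of
diameter $O(s)$. Thus $|E_s|\lesssim s$.

Next, both singular values of $D^2\phi$ are $\gtrsim\eta$. By Taylor's formula there is
a $\gamma=\gamma(A)>0$ such that
\[
|\nabla\phi(u)-\nabla\phi(u')|\gtrsim\eta|u-u'|\qquad
\text{if }u,u'\in Q,\ |u-u'|\le\gamma\eta.
\]
Cover $Q$ by $O(\eta^{-2})$ discs of diameter $\gamma\eta$. Each of them meets $E_s$ in a
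set of diameter $O(s/\eta)$, so $|E_s|\lesssim\eta^{-4}s^2$. This proves \eqref{sub}.

Since $\theta<1$, we conclude that
\[
\int_Q\frac{du}{W}\lesssim\sum_{j\ge0}4^{-j}\,|E_{2^j\lambda^{-1/2}}|
\lesssim\eta^{-4\theta}\lambda^{-(1+\theta)/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{model}
For $w\in\R^3$, let $\nu_w$ be the image of Lebesgue measure on the unit disc under
$u\mapsto w+(u,\phi(u))$. Then, for $p>2$ and $\eps>0$,
\[
\|\nu_w\|_p\lesssim\eta^{-\eps}(1+|w|)^{1/p}.
\]
\end{prop}

\begin{proof}
Fix a smooth $a\ge0$ which is supported in $Q$ and equals $1$ on the unit disc. Let
$\nu\ge\nu_w$ be the image of $a(u)\,du$ under the same map. Put $R=1+|w|$ and
$\Lambda=\eta^{-4\theta}$, where $0<\theta<1$ and $4\theta\le\eps$. Clearly
$\|\nu\|_\infty\lesssim1$, so by interpolation it suffices to show that
$\|\nu\|_2\lesssim\Lambda R^{1/2}$.

Lemma \ref{decay}, applied to $a$, $u_1a$, $u_2a$ and $\phi a$, gives
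\begin{equation}\label{ft}
|\hat\nu(\xi)|+R^{-1}|\nabla\hat\nu(\xi)|\lesssim\Lambda(1+|\xi|)^{-(1+\theta)/2}.
\end{equation}
Choose $\beta\in C_0^\infty(\R^3)$ with $\beta=1$ for $|\xi|\le1$ and $\beta=0$ for
$|\xi|\ge2$. Write
\[
\hat\nu=\hat\nu(0)\beta+\sum_{j\in\Z}m_j,\qquad
m_j(\xi)=\bigl(\hat\nu(\xi)-\hat\nu(0)\beta(\xi)\bigr)
\bigl(\beta(2^{-j}\xi)-\beta(2^{1-j}\xi)\bigr).
\]
The contribution of $\hat\nu(0)\beta$ is dominated by a constant multiple of the
Hardy--Littlewood maximal function.

For $g\in C_0^\infty(\R^3)$ and fixed $j$, define $g_t$ by
$\hat g_t(\xi)=m_j(t\xi)\hat g(\xi)$. Then $g_t(x)\to0$ as $t\to0$, so
\[
\sup_{t>0}|g_t|^2\le2\int_0^\infty|g_t|\,|t\partial_tg_t|\,\frac{dt}t.
\]
Integrate in $x$, and apply the Cauchy--Schwarz inequality and Plancherel's theorem.
Since $m_j$ is supported where $2^{j-1}\le|\xi|\le2^{j+1}$, this gives
\[
\Bigl\|\sup_{t>0}|g_t|\Bigr\|_2^2\lesssim\|m_j\|_\infty\|\xi\cdot\nabla m_j\|_\infty\|g\|_2^2.
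\]
By \eqref{ft}, the product of the two suprema is $O(\Lambda^2R\,2^{-j\theta})$ for
$j\ge0$. For $j<0$ it is $O(\Lambda^2R\,2^j)$, because $\hat\nu-\hat\nu(0)\beta$ is
$O(\Lambda)$, vanishes at $0$, and has gradient $O(\Lambda R)$. Taking square roots and
summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $d=\ord(\Hess f)(x^0)$, and note that $n-2\le d<\infty$. Apply Lemma \ref{factor} to
the entries of $D^2f$ and to $\Hess f$. Near $x^0$ we get
\begin{equation}\label{form}
D^2f=z^{n-2}G,\qquad|\Hess f|\gtrsim|z|^d,
\end{equation}
where $G$ is a smooth symmetric matrix with $G(x^0)\ne0$. Choose a unit vector $v$ with
$v\cdot G(x^0)v\ne0$. Let $U'\subset\R^2\setminus\{0\}$ be a closed disc centred at $x^0$
on which \eqref{form} holds, $|v\cdot Gv|\gtrsim1$, $\nabla z\ne0$ and $|z|\le1$. Let $U$
be the concentric disc of half the radius.

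Up to the null set $\{z=0\}$, the disc $U$ is the union of the sets
\[
U_j=\{x\in U:2^{-j-1}<|z(x)|\le2^{-j}\},\qquad j\ge0.
\]
Put $r=r_j=\gamma2^{-j}$. Here $0<\gamma<1$ is a constant so small that, for all
$y\in U_j$, the closed disc $B(y,2r)$ lies in $U'$ and $2^{-j-2}\le|z|\le2^{1-j}$ on it.

Let $Y_j$ be a maximal $r$-separated subset of $U_j$. The discs $B(y,r)$, $y\in Y_j$,
cover $U_j$. The discs $B(y,r/3)$ are disjoint and lie in
$\{x\in U':|z(x)|\le2^{1-j}\}$, a set of area $O(r)$. Hence $\#Y_j\lesssim1/r$.

For $y\in Y_j$ define
\[
\phi(u)=r^{-n}\bigl(f(y+ru)-f(y)-r\nabla f(y)\cdot u\bigr),\qquad u\in Q.
\]
Then $\phi(0)=0$, $\nabla\phi(0)=0$ and
\[
D^2\phi(u)=\bigl(z(y+ru)/r\bigr)^{n-2}G(y+ru).
\]
On $Q$, the function $z(y+ru)/r$ has modulus comparable to $1$ and bounded gradient.
Moreover $|\Hess\phi|\gtrsim r^{4-2n}r^d\ge r^d$. Thus \eqref{hyp} holds with $A$
independent of $j$ and $y$, and with $\eta\sim r^d$.

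The linear map
\[
(x,x_3)\mapsto\bigl(r^{-1}x,\ r^{-n}(x_3-\nabla f(y)\cdot x)\bigr)
\]
sends $(y+ru,b+f(y+ru))$ to $w+(u,\phi(u))$, where
\[
w=\bigl(r^{-1}y,\ r^{-n}(b+f(y)-y\cdot\nabla f(y))\bigr).
\]
It therefore carries $\mu_{B(y,r),b}$ to $r^2\nu_w$. By \eqref{intercept} and
\eqref{form} we have $|f(y)-y\cdot\nabla f(y)|\lesssim r^{n-2}$, so that
$1+|w|\lesssim r^{-2}+|b|r^{-n}$. Proposition \ref{model} now yields
\[
\|\mu_{U,b}\|_p\le\sum_{j\ge0}\sum_{y\in Y_j}\|\mu_{B(y,r_j),b}\|_p
\lesssim\sum_{j\ge0}r_j^{1-d\eps}\bigl(r_j^{-2/p}+|b|^{1/p}r_j^{-n/p}\bigr).
\]
For sufficiently small $\eps$, the first part of this series converges if $p>2$, and
the second if $p>n$.
\end{proof}

\section{Sharpness of the condition $p>h_*$}\label{sharp}

We prove Theorem \ref{main} (iii). Write $q=h_*$, and choose $\ell\in\mathcal L$ such
that $F=f-\ell$ has height $q$. After the linear change of variables
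$(x',x_3)\mapsto(x',x_3-\ell(x'))$, the operator becomes
\[
Mg(x)=\sup_{t>0}\Bigl|\int g\bigl(x'-ty,\ x_3-tc-tF(y)\bigr)\Psi(y)\,dy\Bigr|,
\]
where $\Psi(y)=\psi(y,c+f(y))\sqrt{1+|\nabla f(y)|^2}$. Changing the sign of $\psi$ if
necessary, we can fix $0<\rho<1$ such that $\Psi\gtrsim1$ for $0<|y|\le10\rho$.

The set $V=\{y:|y|<\rho,\ |F(y)|<\rho\}$ is an open neighbourhood of the origin, and
\begin{equation}\label{level}
|\{y\in V:|F(y)|\le s\}|\gtrsim s^{1/q},\qquad0<s\le1.
\end{equation}
Indeed, if $q=1/|\kappa|$, the set on the left contains $\delta_sV$. Otherwise
$q=\ord F(x^0)$ for some $x^0\neq0$, which we may move into $V$ by a dilation. Then
$|F|\lesssim|z|^q$ near $x^0$ by Lemma \ref{factor}, and \eqref{level} follows again.

Let $\chi\ge0$ be a smooth function on $\R^3$ which equals $1$ for $|x|\le3\rho$ and
vanishes for $|x|\ge4\rho$. For $0<\tau<1/2$ put
\[
g_\tau(x)=\chi(x)\,(x_3^2+\tau^2)^{-1/(2q)}.
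\]
For $p\le q$ we have $\|g_\tau\|_p\lesssim\|g_\tau\|_q\lesssim(\log1/\tau)^{1/q}$.

If $|x'|\le\rho$ and $1/2\le x_3/c\le1$, choose $t=x_3/c$. The argument of $g_\tau$ is
then $(x'-ty,-tF(y))$. Only points with $|y|\le10\rho$ contribute to the integral, and
$\chi=1$ at this argument when $y\in V$. Hence, by Fubini's theorem and \eqref{level},
\[
Mg_\tau(x)\gtrsim\int_V\max\{|F|,\tau\}^{-1/q}\,dy
\gtrsim\int_\tau^1s^{-1/q}\,|\{y\in V:|F|\le s\}|\,\frac{ds}s\gtrsim\log\frac1\tau.
\]
These points $x$ form a fixed set of positive measure, and $q>1$. Letting $\tau\to0$
shows that $M$ is unbounded on $L^p$. \qed
\medskip

{\bf Example.} We finally show that $h_*$ cannot be replaced by $h$. Take
$\kappa=(1,\frac12)$ and
\[
f(x)=\frac{x_1^2}{\sqrt{x_1^2+x_2^4}}.
\]
This function has degree $1$ and is real analytic away from the origin. It vanishes only
where $x_1=0$, and there to order $2$, so $h=2$. Near $(1,0)$,
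\[
f(x)-x_1=-\frac{x_2^4}{2x_1}+O(x_2^8),\qquad
\Hess f(x)=\frac{2x_2^6}{x_1^4}+O(x_2^{10}).
\]
Thus $\Hess f$ is analytic and not identically zero on the connected set
$\R^2\setminus\{0\}$. By homogeneity and compactness of the unit circle,
$\ord(\Hess f)<\infty$. On the other hand $x_1\in\mathcal L$, so $h_*\ge4$. If
$c\,\psi(0,0,c)\ne0$, then $M$ is unbounded on $L^p$ for all $p\le4$, although $h=2$.

\end{document}
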